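\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\sa}{{\mathsf a}}
\newcommand{\sfb}{{\mathsf b}}
\newcommand{\co}{{\mathsf c}}
\newcommand{\si}{{\mathsf s}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}

\title[The frequency range of stochastic stability]{The frequency range of stochastic stability of Pollicott--Ruelle resonances}
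\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an Anosov vector field $V$ on a closed $n$-manifold, the eigenvalues of $V/i+i\epsilon\Delta_g$ are known to converge to the Pollicott--Ruelle resonances on compact sets. We prove that in every horizontal strip the convergence is uniform up to frequencies $|\log\epsilon|^\beta$, for any $\beta<1/(n-1)$. Apart from the value of the exponent, this is optimal. Given a range growing faster than all powers of $|\log\epsilon|$, we construct a smooth Anosov flow for which the noise creates eigenvalues in that range at a fixed distance from all resonances. In particular, no range of the form $\epsilon^{-c}$ is valid for all Anosov flows.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $V$ be a smooth vector field generating an Anosov flow $\varphi_t$ on a closed manifold $X$ of dimension $n$. Let $\Delta_g\leq0$ be the Laplacian of a smooth metric $g$. The operator
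\[
P_\epsilon=\tfrac1iV+i\epsilon\Delta_g
\]
describes the flow perturbed by Brownian noise, and it has discrete spectrum when $\epsilon>0$. Dyatlov and Zworski \cite[Theorem~1]{DZ} proved that as $\epsilon\to0+$ the eigenvalues converge to the Pollicott--Ruelle resonances of the flow, uniformly on each fixed compact subset of $\CC$.

The decay of correlations up to an error $e^{-At}$ involves the whole region $\Im\lambda\geq-A$, which contains infinitely many resonances when $A$ is large \cite{JZ}. We ask up to which frequency $|\Re\lambda|$ the convergence holds in this region. Eigenvalues and resonances are always counted with algebraic multiplicities.

\begin{theo}\label{th:1}
Let $A>0$, $0<\beta<1/(n-1)$ and $0<\alpha<1-(n-1)\beta$. Put
\[
\Omega_\epsilon=\{\lambda:\ |\Re\lambda|\leq|\log\epsilon|^\beta,\ \Im\lambda\geq-A\}.
\]
For all small $\epsilon>0$ there is a bijection $\lambda_j(\epsilon)\leftrightarrow\lambda_j$ between a set of eigenvalues of $P_\epsilon$ and a set of resonances, containing respectively all eigenvalues and all resonances in $\Omega_\epsilon$, such that
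\[
|\lambda_j(\epsilon)-\lambda_j|\leq\exp(-|\log\epsilon|^\alpha).
\]
\end{theo}

One would expect a much longer range. For the unit time suspension of a toral automorphism with its natural metric, the resonance $2\pi j$ becomes the eigenvalue $2\pi j-i\epsilon(2\pi j)^2$. For every flow, \cite[Lemma~6.1]{DZ} excludes eigenvalues with $\Im\lambda\geq-A$ and $|\Re\lambda|\geq C\epsilon^{-1/2}$. The natural conjecture is therefore that convergence holds for $|\Re\lambda|=o(\epsilon^{-1/2})$. It is false, and Theorem~\ref{th:1} is optimal except possibly for the exponent $\beta$:

\begin{theo}\label{th:2}
Let $\omega$ be any function with $\omega(\epsilon)\to\infty$ as $\epsilon\to0+$. There exist a smooth Anosov vector field $V$ and a smooth metric $g$ on a closed three-manifold, constants $A,c>0$, a sequence $\epsilon_j\to0+$, and eigenvalues $\mu_j$ of $P_{\epsilon_j}$ such that
\[
\Im\mu_j\geq-A,\qquad |\Re\mu_j|\leq|\log\epsilon_j|^{\omega(\epsilon_j)},
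\]
and each $\mu_j$ is at distance at least $c$ from every resonance of $V$.
\end{theo}

The closest earlier result is due to Guedes Bonthonneau and J\'ez\'equel \cite[\S3.3.1]{GJ}. For $s$-Gevrey flows they bound the Hausdorff distance between the two spectra on the Riemann sphere by $C|\log\epsilon|^{-1/p}$, $p>ns$. That estimate is not restricted to strips, but it carries information only for $|\lambda|\lesssim|\log\epsilon|^{1/p}$. In strips, Theorem~\ref{th:1} removes the Gevrey assumption, and it gives a longer range even for analytic flows. For contact flows, \cite[Theorem~2]{DZ} gives an eigenvalue free strip at high frequencies which is uniform in $\epsilon$; see also Tao--Zworski \cite{TZ}. Convergence on compact sets was proved for kinetic Brownian motion by Drouot \cite{Dr} and for Morse--Smale gradient flows by Dang--Rivi\`ere \cite{DR}. For maps it goes back to Blank--Keller--Liverani \cite{BKL}, see also Faure--Roy--Sj\"ostrand \cite{FRS}.

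The proof of Theorem~\ref{th:1} follows \cite{DZ} in reducing the problem to a determinant by means of a complex absorbing operator. We use an absorbing operator of finite rank which is localized in energy, and an estimate based on the escape function of Faure--Sj\"ostrand \cite{FS}.

Theorem~\ref{th:2} rests on the familiar instability of long Jordan blocks \cite{TE}. We take a flow containing a horseshoe, and we encode a binary counter with $2^k$ states in a small time change. At a frequency $e^{Ck}$, where $C$ grows slowly with $k$, the counter acts as a nilpotent chain of length $2^k$. The chain does not affect the resonances, but the noise closes it into a loop. To detect this we show in \S\ref{s:var} that a large first variation of the determinant in $\epsilon$ forces an eigenvalue to appear.

\smallsection{Open questions}
We do not determine the best exponent $\beta$, and we do not know whether some fixed power of $|\log\epsilon|$ already fails. The flow in Theorem~\ref{th:2} is neither transitive nor analytic, and the range may be longer in those classes.

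\section{Preliminaries}

\smallsection{Notation}
We fix a reference metric $g_0$ and put $\Lambda=(1-\Delta_{g_0})^{1/2}$, $\|u\|_r=\|\Lambda^ru\|_{L^2}$, $\|u\|=\|u\|_0$. The classes $\Psi^k$ are the usual non-semiclassical ones, and $\Psi^{k+}=\bigcap_{\delta>0}\Psi^{k+\delta}$. The metric $g$ may range over a compact set in the $C^\infty$ topology, and all constants are uniform over that set.

\subsection{Resonances and the dynamical determinant}
For $W\in C^\infty(X;\CC)$, the resolvent $(P_0+W-\lambda)^{-1}:C^\infty\to\mathcal D'$ continues meromorphically from $\Im\lambda\gg1$ to $\CC$. Its poles are the resonances of $P_0+W$, and the multiplicity of a pole is the rank of the residue. The resonances of $V$ correspond to $W=0$. Put
\begin{equation}\label{e:dyn}
d_W(\lambda)=\exp\Big(-\sum_\gamma\frac{T_\gamma^\sharp}{T_\gamma}\,
\frac{e^{i\lambda T_\gamma-i\int_\gamma W}}{|\det(I-\mathcal P_\gamma)|}\Big),\qquad\Im\lambda\gg1.
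\end{equation}
The sum is over closed orbits $\gamma$, with period $T_\gamma$ and primitive period $T_\gamma^\sharp$, and $\mathcal P_\gamma$ is the linearized Poincar\'e map of $\varphi_{-T_\gamma}$. By \cite[Theorem~4]{DG}, $d_W$ is entire and its zeros are the resonances, with multiplicities. For $W=0$ this was proved in \cite{GLP,DZzeta}.

We fix $C_0>0$ such that, for $\Im\lambda\geq C_0$, $\sup|W|\leq1$ and $\epsilon\geq0$, the sum in \eqref{e:dyn} converges absolutely and is uniformly bounded, and
\begin{equation}\label{e:L2}
\|(P_\epsilon+W-\lambda)^{-1}\|_{L^2\to L^2}\leq C.
\end{equation}
The last bound follows by integration by parts with respect to the volume of $g$.

\subsection{The escape function}
Let $p(x,\xi)=\xi(V_x)$. By \cite[Lemma~1.2]{FS} there are a real symbol $G\in S^{0+}(T^*X)$ and $c>0$ such that, for large $|\xi|$,
\begin{equation}\label{e:G}
H_pG\leq0,\qquad H_pG\leq-1\quad\text{where }|p|\leq c|\xi|.
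\end{equation}
Let $\widehat G$ be a symmetric quantization of $G$. For $s>0$, the operators $e^{\pm s\widehat G}$ are pseudodifferential of finite order. If $B\in\Psi^k$ has principal symbol $b$, then
\begin{equation}\label{e:conj}
\widetilde B:=e^{s\widehat G}Be^{-s\widehat G}=B+is\Op(H_bG)\mod\Psi^{k-2+},
\end{equation}
see \cite[\S3.3]{DZzeta}.

\subsection{A lemma from complex analysis}

\begin{lemm}\label{l:ca}
Let $U$ be an open disc or rectangle, $U'\Subset U$ and $\zeta_0\in U$. There is $C$ with the following property. Suppose that $F$ is holomorphic in $U$, $|F|\leq e^N$ and $|F(\zeta_0)|\geq e^{-N}$, where $N\geq1$. Then $F=Be^H$, where $B$ is the Blaschke product of the zeros of $F$, and
\[
|\Re H|+|H-H(\zeta_0)|\leq CN\quad\text{on }U'.
\]
Moreover, $F$ has at most $CN$ zeros in $U'$, and $|F(\zeta)|\geq\rho^{CN}$ if $0<\rho\leq\frac12$ and $\zeta\in U'$ is at distance at least $\rho$ from the zeros.
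\end{lemm}

\begin{proof}
By a conformal map we may assume that $U$ is the unit disc and $\zeta_0=0$. Jensen's formula gives $\sum\log(1/|a_j|)\leq2N$ for the zeros $a_j$. We have $|F/B|\leq e^N$ and $|F/B|(0)\geq e^{-N}$, so the Borel--Carath\'eodory inequality bounds $H$. On $U'$, the zeros outside a fixed neighbourhood of $\overline{U'}$ contribute at least $e^{-CN}$ to $|B|$. Each of the remaining $\cO(N)$ zeros contributes at least $\rho/C$.
\end{proof}

\section{Bounds on the modified operator}\label{s:mod}

Fix $L>2C_0$, an integer $r_0\geq4$ and $\delta\in(0,1)$. Constants may depend on these choices. We consider parameters satisfying
\begin{equation}\label{e:par}
R\gg1,\qquad E\in[-R,R],\qquad|\lambda-E|\leq L,\qquad0\leq\epsilon\leq R^{-3},
\end{equation}
and potentials $W$ in a sufficiently small fixed neighbourhood of $0$ in $C^\infty(X;\CC)$.

\begin{lemm}\label{l:est}
There are $s>0$ and linear maps $J:\CC^N\to C^\infty(X)$, depending on $R$ and $E$ but not on $g$, $W$, $\epsilon$ or $\lambda$, such that
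\[
N\leq CR^{n-1+\delta},\qquad\|J\|_{\CC^N\to H^r}\leq C_rR^r\quad(r\geq0),
\]
and, with $Q=JJ^*$, for $u\in C^\infty(X)$ and $r=0,\dots,r_0$,
\begin{equation}\label{e:est}
\|u\|\leq\big\|\big(\Lambda^r(\widetilde P_\epsilon+\widetilde W)\Lambda^{-r}-iQ-\lambda\big)u\big\|.
\end{equation}
\end{lemm}

\begin{proof}
Write $B^{(r)}=\Lambda^r\widetilde B\Lambda^{-r}$. Cover $X$ by finitely many flow boxes, in which $V=\partial_{x_1}$, and identify each with a subset of $\RR^n/2\pi\ZZ^n$. Take subordinate real cutoffs with $\sum\chi_j^2=1$, and let $\hat u_j(m)$, $m\in\ZZ^n$, be the Fourier coefficients of $\chi_ju$.

By \eqref{e:conj}, modulo $\Psi^{-1+}$ we have
\[
P_0^{(r)}=P_0+i\Op\big(H_p(sG+r\log\langle\xi\rangle)\big).
\]
The function $H_p\log\langle\xi\rangle$ is bounded, and $\Im\langle P_0u,u\rangle=\frac12\langle(\Div V)u,u\rangle$. By \eqref{e:G} we can fix $s$ so large that
\[
H_p(sG+r\log\langle\xi\rangle)+\tfrac12\Div V\leq-L-5\qquad\text{for }|p|\leq c|\xi|,\ |\xi|\gg1.
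\]
This symbol is bounded above everywhere. On the cone $|p|\geq c|\xi|$ we compensate for it by a large multiple of $\sum\chi_jb(D)\chi_j$. Here $0\leq b\leq1$ is a symbol of order zero, supported in $\{|m_1|\geq c_1|m|\}$ and equal to $1$ on the cone at large frequencies. The sharp G\r{a}rding inequality then applies with an error $C\|u\|_{-1/4}^2$, which is at most $\|u\|^2$ plus a contribution from finitely many Fourier coefficients. We obtain
\begin{equation}\label{e:gard}
\Im\langle P_0^{(r)}u,u\rangle\leq-(L+4)\|u\|^2+C_2\sum_j\sum_{m\in\Gamma}|\hat u_j(m)|^2,
\end{equation}
where $\Gamma=\{|m|\leq C_1\}\cup\{|m_1|\geq c_1|m|\}$. Since $\Delta_g^{(r)}-\Delta_g\in\Psi^{1+}$, we also have
\begin{equation}\label{e:visc}
\Re\langle\Delta_g^{(r)}u,u\rangle\leq-c\|u\|_1^2+C\|u\|^2.
\end{equation}
We take $W$ small enough that $\|W^{(r)}\|_{L^2\to L^2}\leq1$ and $\sup|W|\leq1$.

Let $\Gamma_E=\{m\in\Gamma:|m_1-E|\leq R^\delta\}$. This set lies in $\{|m|\leq CR\}$ and has $\cO(R^{n-1+\delta})$ elements. Define $J$ by
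\[
J^*u=\big(C_2^{1/2}\hat u_j(m)\big)_{j,\ m\in\Gamma_E}.
\]
The stated bounds on $N$ and $J$ follow.

For $m\in\Gamma\setminus\Gamma_E$ we have $|m_1-E|>R^\delta$. If also $|m|\geq2R/c_1$, then $|m_1-E|\geq c_1|m|/2$. Hence
\begin{equation}\label{e:mult}
|m_1-E|^{-1}\leq C\min\big(R^{-\delta/2}\langle m\rangle^{-\delta/2},\ R\langle m\rangle^{-1}\big),\qquad m\in\Gamma\setminus\Gamma_E.
\end{equation}
Let $f=(P_\epsilon^{(r)}+W^{(r)}-iQ-\lambda)u$. Then
\[
(D_{x_1}-E)\chi_ju=\chi_jf+B_ju-i\epsilon\chi_j\Delta_g^{(r)}u,
\]
where $B_j:L^2\to H^{-\delta/2}$ is uniformly bounded. We use the first bound in \eqref{e:mult} on the first two terms and the second bound on the last term. This gives
\begin{equation}\label{e:off}
\sum_j\sum_{m\in\Gamma\setminus\Gamma_E}|\hat u_j(m)|^2\leq CR^{-\delta}(\|f\|^2+\|u\|^2)+C\epsilon^2R^2\|u\|_1^2.
\end{equation}
In $\Im\langle f,u\rangle$, the term $-\langle Qu,u\rangle$ cancels the contribution of $\Gamma_E$ to \eqref{e:gard}. Thus \eqref{e:gard}, \eqref{e:visc} and \eqref{e:off} yield
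\[
\Im\langle f,u\rangle\leq-(3-C\epsilon-CR^{-\delta})\|u\|^2-\epsilon(c-C\epsilon R^2)\|u\|_1^2+CR^{-\delta}\|f\|^2.
\]
For large $R$ we get $2\|u\|^2\leq\|f\|\|u\|+\|f\|^2$, which implies \eqref{e:est}.
\end{proof}

\begin{prop}\label{p:det}
Under \eqref{e:par}, the inverse $\cR=(\widetilde P_\epsilon+\widetilde W-iQ-\lambda)^{-1}$ exists, and $\|\cR\|_{H^r\to H^r}\leq CR^r$ for $r=0,\dots,r_0$. Put
\[
\cM=I+iJ^*\cR J:\CC^N\to\CC^N,\qquad D_W(\lambda,\epsilon)=\det\cM.
\]
\begin{enumerate}
\item We have $\|\cM\|\leq C$. If $2j+2\leq r_0$, then $\cM$ is $C^j$ in $\epsilon\in[0,R^{-3}]$ and $\|\partial_\epsilon^j\cM\|\leq R^C$.
\item If $\Im\lambda\geq C_0$, then $\|\cM^{-1}\|\leq R^C$.
\item With multiplicities, the zeros of $D_W(\cdot,\epsilon)$ are the eigenvalues of $P_\epsilon+W$ if $\epsilon>0$, and the resonances of $P_0+W$ if $\epsilon=0$.
\end{enumerate}
\end{prop}

\begin{proof}
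For $\epsilon>0$ the operator is elliptic and of index zero from $H^2$ to $L^2$, so \eqref{e:est} makes it invertible. If $u=\cR f$, then \eqref{e:est} applied to $\Lambda^ru$ gives
\[
\|u\|_r\leq\|f\|_r+\|Qu\|_r+\|Q\Lambda^ru\|\leq\|f\|_r+CR^r\|f\|.
\]
For $\epsilon=0$ we use the domain $\{u\in L^2:\widetilde P_0u\in L^2\}$. By Friedrichs' lemma, \eqref{e:est} with $r=0$ extends to this domain and gives injectivity. Weak limits as $\epsilon\to0$ give surjectivity and the $H^r$ bounds. Part (1) follows by iterating
\[
\cR(\epsilon)-\cR(\epsilon')=-i(\epsilon-\epsilon')\cR(\epsilon)\widetilde\Delta_g\cR(\epsilon'),
\]
with a loss of two derivatives at each step.

The function $D_W$ is the perturbation determinant of a finite rank perturbation. By the Weinstein--Aronszajn formula \cite[\S IV.6]{Ka}, its zeros are the eigenvalues of $\widetilde P_\epsilon+\widetilde W$, with algebraic multiplicities. Away from them,
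\begin{equation}\label{e:inv}
\begin{aligned}
(\widetilde P_\epsilon+\widetilde W-\lambda)^{-1}&=\cR-i\cR J\cM^{-1}J^*\cR,\\
\cM^{-1}&=I-iJ^*(\widetilde P_\epsilon+\widetilde W-\lambda)^{-1}J.
\end{aligned}
\end{equation}
For $\epsilon>0$ the generalized eigenfunctions are smooth, which proves (3) in that case. Part (2) for $\epsilon>0$ follows from \eqref{e:L2}, \eqref{e:inv} and the bounds on $J$. It extends to $\epsilon=0$ by continuity.

Finally, let $\epsilon\to0$ in \eqref{e:inv} with $\Im\lambda\geq C_0$. We see that $e^{-s\widehat G}(\widetilde P_0+\widetilde W-\lambda)^{-1}e^{s\widehat G}$ agrees on smooth functions with the $L^2$ resolvent of $P_0+W$. It is therefore the meromorphic continuation of that resolvent, and (3) holds for $\epsilon=0$.
\end{proof}

We write $D=D_0$. Parts (1) and (2) show that, with $N_1=R^{n-1+2\delta}$,
\begin{equation}\label{e:Dbd}
|D_W|+|\partial_\epsilon D_W|\leq e^{N_1},\qquad|D_W|\geq e^{-N_1}\quad\text{when }\Im\lambda\geq C_0.
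\end{equation}

\section{Stochastic approximation in growing regions}

\begin{proof}[Proof of Theorem \ref{th:1}]
Choose $\delta$ with $\alpha<1-(n-1+2\delta)\beta$. Put $R=2|\log\epsilon|^\beta$, $L=10(A+C_0+1)$ and $r_0=4$. Then \eqref{e:par} holds for small $\epsilon$, and $N_1=o(|\log\epsilon|)$. There are no eigenvalues or resonances in $\Im\lambda\geq C_0$. The rest of $\Omega_\epsilon$ is covered by the discs $|\lambda-E|<L/2$, $|E|\leq R$.

Let $\rho=\epsilon^{c/N_1}$, with $c>0$ a small constant. Let $Z$ be the union of the open discs of radius $\rho$ centred at the resonances. By \eqref{e:Dbd} and Lemma~\ref{l:ca}, each disc $|\lambda-E|<3L/4$ contains $\cO(N_1)$ resonances. At points of this disc outside $Z$ we have
\[
|D(\lambda,0)|\geq\rho^{CN_1}\geq\epsilon^{1/2}>\epsilon e^{N_1}\geq|D(\lambda,\epsilon')-D(\lambda,0)|,\qquad0\leq\epsilon'\leq\epsilon.
\]
In particular, all eigenvalues of $P_\epsilon$ in $\Omega_\epsilon$ lie in $Z$.

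A component of $Z$ which meets $\Omega_\epsilon$ has diameter at most
\[
CN_1\rho\leq\exp(-|\log\epsilon|^\alpha),
\]
so its closure lies in one of the discs $|\lambda-E|<3L/4$. No zero of $D(\cdot,\epsilon')$ crosses its boundary as $\epsilon'$ goes from $0$ to $\epsilon$. Hence it contains equally many eigenvalues and resonances. Pairing them in each such component proves the theorem.
\end{proof}

\noindent{\bf Remark.} Suppose that the continued resolvent of $P_0$ is $\cO(R^k):H^k\to H^{-k}$, for a fixed $k$, on a simple closed curve in $|\lambda-E|<L$. Then \eqref{e:inv} gives $\|\cM^{-1}\|\leq R^C$ on the curve at $\epsilon=0$. By a Neumann series, the curve encloses equally many eigenvalues and resonances as soon as $\epsilon\leq R^{-C'}$. A logarithmic range is thus due to superpolynomial growth of the resolvent away from the resonances.

\section{The first variation of the determinant}\label{s:var}

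Fix an open rectangle $U$, a point $\zeta_*\in U$, and a closed disc $U_0\subset U\cap\{\Im\zeta>C_0\}$ with centre $\zeta_0$. We use \S\ref{s:mod} with $\delta=\frac12$ and with $L$ so large that $U\subset\{|\zeta|<L\}$.

Throughout this section we assume that $V$ has no resonances in $E+U$, and we put $\lambda_*=E+\zeta_*$. For a differential operator $B$ of order at most two, define
\[
T(B)=\tr\big(\cM^{-1}J^*\cR\widetilde B\cR J\big)\qquad\text{at }\lambda=\lambda_*,\ \epsilon=0,\ W=0.
\]
This linear functional does not depend on $g$. For a function $c\in C^\infty(X)$ we have
\begin{equation}\label{e:T}
T(\Delta_g)=\partial_\epsilon\log D(\lambda_*,\epsilon)\big|_{\epsilon=0},\qquad
T(c)=\partial_z\log D_{izc}(\lambda_*,0)\big|_{z=0}.
\end{equation}

The next result turns a lower bound on $T(\Delta_g)$ into an eigenvalue. Its proof is in the spirit of Bernstein's theorem on separately analytic functions.

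\begin{prop}\label{p:conv}
Let $r_0$ be large enough, depending on $U$, $U_0$ and $\zeta_*$. Suppose that $0<\epsilon_1\leq R^{-3}$ and that $P_\epsilon$ has no eigenvalues in $E+U$ for any $\epsilon\in(0,\epsilon_1]$. Then
\[
|T(\Delta_g)|\leq R^C/\epsilon_1.
\]
\end{prop}

\begin{proof}
Take a rectangle $U'\Subset U$ containing $U_0$ and $\zeta_*$. By the two constants theorem there is $\theta\in(0,1)$ such that every function $\phi$ holomorphic in $U'$ satisfies
\begin{equation}\label{e:two}
|\phi(\zeta_*)|\leq\big(\sup_{U_0}|\phi|\big)^\theta\big(\sup_{U'}|\phi|\big)^{1-\theta}.
\end{equation}
Fix an integer $m\geq2/\theta$, and let $r_0\geq2m+2$. For $\zeta\in U$ and $0\leq\epsilon\leq\epsilon_1$ put
\[
F(\zeta,\epsilon)=\log\frac{D(E+\zeta,\epsilon)}{D(E+\zeta,0)},
\]
using the continuous branch with $F(\zeta,0)=0$. Parts (1) and (2) of Proposition~\ref{p:det} give $|\partial_\epsilon^jF|\leq R^C$ on $U_0$ for $j\leq m$. Lemma~\ref{l:ca}, applied to the zero free functions $D(E+\cdot,\epsilon)$, then gives $|F|\leq R^C$ on $U'$.

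Choose constants $a_j$ so that $t^{-1}\sum_{j=0}^ma_jP(jt)=P'(0)$ for all polynomials $P$ of degree less than $m$. Put
\[
F_l(\zeta)=t_l^{-1}\sum_{j=0}^ma_jF(\zeta,jt_l),\qquad t_l=2^{-l}\epsilon_1/m.
\]
Then $|F_l|\leq R^Ct_l^{-1}$ on $U'$. By Taylor's formula, $|F_{l+1}-F_l|\leq R^Ct_l^{m-1}$ on $U_0$. Hence \eqref{e:two} gives
\[
|F_{l+1}(\zeta_*)-F_l(\zeta_*)|\leq R^Ct_l^{m\theta-1}\leq R^Ct_l.
\]
Since $F_l(\zeta_*)\to T(\Delta_g)$, summation over $l$ finishes the proof.
\end{proof}

The following lemma allows us to compute $T$ from closed orbits.

\begin{lemm}\label{l:T}
\textup{(1)} For functions $c$ and first order differential operators $B$ in $C^\infty$-bounded sets,
\[
T([V,B])=\cO(R^C),\qquad T(cV^2)=-\lambda_*^2T(c)+\cO(R^C).
\]
\textup{(2)} Let $c$ be small in $C^\infty$. Suppose that $d_{izc}(\lambda)$ is holomorphic in $z$ and bounded by $e^{R^C}$ for $|z|<1$, $\lambda\in E+U$. Then
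\[
T(c)=\partial_z\log d_{izc}(\lambda_*)\big|_{z=0}+\cO(R^{C'}).
\]
\end{lemm}

\begin{proof}
We have $(\widetilde P_0-\lambda_*)\cR J=J\cM$ and $J^*\cR(\widetilde P_0-\lambda_*)=\cM J^*$. The factor $\cM^{-1}$ therefore cancels in
\[
T\big(B(P_0-\lambda_*)\big)=\tr(J^*\cR\widetilde BJ),\qquad
T\big((P_0-\lambda_*)B\big)=\tr(J^*\widetilde B\cR J),
\]
and both traces are $\cO(R^C)$. Part (1) follows from the identities
\[
[V,B]=i[P_0-\lambda_*,B],\qquad cV^2=-\lambda_*^2c-c(P_0+\lambda_*)(P_0-\lambda_*).
\]

For (2), the functions $D_{izc}(\cdot,0)$ and $d_{izc}$ have the same zeros in $E+U$. Both are at most $e^{R^C}$ there, and at least $e^{-R^C}$ in modulus at $E+\zeta_0$. Their Blaschke factors in Lemma~\ref{l:ca} coincide. Hence the meromorphic function
\[
z\mapsto D_{izc}(\lambda_*,0)/d_{izc}(\lambda_*),\qquad|z|<1,
\]
has modulus between $e^{-R^{C'}}$ and $e^{R^{C'}}$. It is thus holomorphic and zero free, and its logarithmic derivative at $0$ is $\cO(R^{C'})$. It remains to use \eqref{e:T}.
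\end{proof}

\section{An Anosov flow with an affine horseshoe}

We adapt the construction of Franks--Williams \cite{FW}, using the terminology of B\'eguin--Bonatti--Yu \cite{BBY}. A \emph{hyperbolic plug} is a compact three-manifold with a nonvanishing vector field transverse to the boundary, whose maximal invariant set is hyperbolic with one-dimensional stable and unstable bundles. The stable manifolds of that set cut a lamination on the entrance boundary, and the unstable manifolds cut one on the exit boundary.

Suppose that exit components of one hyperbolic plug are glued to entrance components of another, so that these laminations are transverse. Then the result is a hyperbolic plug \cite[Proposition~1.1]{BBY}. If no boundary remains, the flow is Anosov.

\begin{prop}\label{p:flow}
There are an Anosov vector field $V_0$ on a closed three-manifold $X$, a smooth diffeomorphism $f$ of $\TT^2$, a compact $f$-invariant set $K$, an open set $\Sigma\supset K$, and a flow box $\Sigma\times(0,1)_t\subset X$ in which $V_0=\partial_t$, with the following properties.
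\begin{enumerate}
\item All closed orbits of $V_0$ have integer periods.
\item The closed orbits which meet the flow box are those of the unit time suspension of $f|_K$, with Poincar\'e maps given by iterates of $f$.
\item The map $f|_K$ has positive entropy and is conjugate to the shift on paths in a finite directed graph. Each edge $e$ carries numbers $\mu_u(e)>1>\mu_s(e)>0$. At the point coded by a closed path $e_1\dots e_m$, the eigenvalues of $df^m$ are $\prod\mu_u(e_j)$ and $\prod\mu_s(e_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the map.} The automorphism $f_0=\left(\begin{smallmatrix}5&3\\3&2\end{smallmatrix}\right)$ of $\TT^2$ has five fixed points. In orthonormal coordinates centred at any of them, $f_0(x,y)=(\mu x,y/\mu)$ with $\mu>4$. Choose two fixed points $p_\pm$, and a horseshoe of $f_0$ avoiding both.

Let $h:\RR\to\RR$ be smooth and odd with $h'\geq\frac12$, equal to $u/2$ near $0$ and to $\mu u$ for large $u$. We require that $h$ be convex on $[0,1]$, that $h'>\frac43$ on $[1,\infty)$, and that $h(u)<u$ on $(0,2]$. Let $0\leq\chi\leq1$ be a cutoff equal to $1$ on $[-\rho_0,\rho_0]$ and supported in $[-2\rho_0,2\rho_0]$. We take $\rho_0$ small and then $0<\eta\ll\rho_0$. Near $p_-$ we replace $f_0$ by
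\[
f(x,y)=\big((1-\chi(y))\mu x+\chi(y)\eta h(x/\eta),\ y/\mu\big).
\]
Near $p_+$ we make the same modification of $f_0^{-1}$, with $x$ and $y$ exchanged. This gives a diffeomorphism $f$ with a sink $p_-$ and a source $p_+$, and
\begin{equation}\label{e:df}
df=\begin{pmatrix}a&\cO(\eta)\\\cO(\eta)&b\end{pmatrix},\qquad C^{-1}\leq2b\leq a\leq C,
\end{equation}
with constants independent of $\eta$. Hence a horizontal cone $|dy|\leq C\eta|dx|$ is invariant under $df$, and a vertical cone $|dx|\leq C\eta|dy|$ is invariant under $df^{-1}$.

Let $K$ be the complement of the basins of $p_\pm$. It is locally maximal, and it contains the chosen horseshoe, so it has positive entropy. The box $\{|x|\leq2\eta,\ |y|\leq\rho_0\}$ at $p_-$ lies in the basin of $p_-$. A point where $a\leq\frac43$ has $|x|<\eta$, and by convexity of $h$ it is mapped into this box. Thus $a>\frac43$ on $K$, and symmetrically $b<\frac34$ on $K$. So $K$ is hyperbolic.

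The set $K$ contains no unstable arc. Indeed, the iterates of such an arc would be arbitrarily long and nearly horizontal, and would meet the box. Likewise $K$ contains no stable arc. By compactness and bounded distortion, every short stable or unstable arc contains a gap of $K$ of comparable length. The holonomies are Lipschitz \cite[Appendix~1]{PT}, so $K$ is locally bi-Lipschitz to a product of two such subsets of the line. Consequently, there is $c>0$ such that, for each small $\rho$, the set $K$ is a union of pieces $K_i$ of diameter at most $\rho$ and at mutual distance at least $c\rho$.

\emph{Step 2: linearization.} A perturbation of the following kind is also used in \cite{BBY}. Near $K$, choose a locally constant pair of unit vectors within $\eta'\ll c\eta$ of the unstable and stable directions. Take $\rho\ll\eta'$ so small that this pair is constant on the $\rho$-neighbourhood of each $K_i$ and on a ball of radius $C\rho$ containing its image.

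Pick $z_i\in K_i$ and a linear map $L_i=df(z_i)+\cO(\eta')$ which sends the pair at $z_i$ diagonally to the pair at $f(z_i)$. On the $c\rho/4$-neighbourhood of $K_i$, replace $f$ by $f(z_i)+L_i(z-z_i)$. Interpolate on the $c\rho/3$-neighbourhood by a cutoff with gradient $\cO(1/(c\rho))$. The change has size $\cO(\eta'/c)$ in $C^1$ and $\cO(\eta'\rho)$ in $C^0$.

By shadowing, the continuation of $K$ lies within $\cO(\eta'\rho)$ of $K$, hence in the region where the new map is affine. We rename the new map and the new set $f$ and $K$. For small $\eta'$, \eqref{e:df} still holds. The set $K$ is totally disconnected and locally maximal, so $f|_K$ is conjugate to a subshift of finite type \cite[\S18.7]{KH}. The diagonal entries of $df$ in the chosen frames are positive and locally constant on $K$. Recoding by long words makes them functions of one edge, which gives (3).

\emph{Step 3: gluing.} Consider the unit time suspension of $f$. Near $p_+$ we have $f(x,y)=(\mu x,2y)$, so we can use coordinates $(\mu^tx,2^ty)=r(\cos\vartheta,\sin\vartheta)$, $t\in\RR/\ZZ$. Remove the solid torus $r<r_1$, and remove the analogous solid torus around $p_-$. This gives a hyperbolic plug $Y$ with one entrance torus and one exit torus.

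Projection along the flow identifies lines in the $(x,y)$-plane with lines tangent to the entrance torus, with distortion independent of $r_1$ and $\eta$. The vertical line corresponds to the kernel of
\[
\varpi=\sin\vartheta\,d\vartheta+(\log\mu)\cos\vartheta\,dt.
\]
Stable manifolds are tangent to the vertical cone, so the entrance lamination is $\cO(\eta)$-close in direction to $\ker\varpi$. By symmetry, horizontal lines correspond to $\ker\varpi$ in the analogous coordinates on the exit torus.

Modifying $f_0$ only at $p_+$ gives in the same way a hyperbolic plug $Y_{\rm a}$ without exit, whose entrance foliation is $\cO(\eta)$-close to $\ker\varpi$. Let $Y_{\rm r}$ be $Y_{\rm a}$ with time reversed. The translation $\vartheta\mapsto\vartheta+\pi/2$ takes $\varpi$ to a form whose wedge product with $\varpi$ is $\pm(\log\mu)\,d\vartheta\wedge dt$. For small $\eta$, we can therefore glue $Y_{\rm r}$ to the entrance of $Y$ by this translation and obtain a hyperbolic plug.

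The exit lamination of the new plug consists of unstable leaves of $K$ and of leaves coming from $Y_{\rm r}$. The former are tangent to the horizontal cone. The latter enter $Y$ with slope $|dy/dx|\leq C$. By \eqref{e:df}, each iterate takes a slope $\sigma\leq C$ to a slope at most $\frac23\sigma+C\eta$. The time needed to cross $Y$ tends to infinity as $r_1\to0$, so for small $r_1$ these leaves exit with slope $\cO(\eta)$. Thus the whole exit lamination is $\cO(\eta)$-close to $\ker\varpi$, and we can glue on $Y_{\rm a}$ by the same translation.

The resulting flow is Anosov, and it is smooth in the charts given by flow collars of the tori. Every closed orbit stays in one of the three plugs, and each plug is part of a unit time suspension. This gives (1), and it gives (2) with $\Sigma$ a small neighbourhood of $K$.
\end{proof}

\section{Stochastic instability at high frequencies}

In this section we prove Theorem~\ref{th:2}, starting from the flow of Proposition~\ref{p:flow}.

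\subsection{Blocks}
Since the entropy is positive, some vertex $o$ of the graph has two different first return loops $\sa,\sfb$. Put $[0]=[+]=\sa\sfb$ and $[1]=[-]=\sfb\sa$. For an integer $0\leq v<2^k$ with binary digits $v_1,\dots,v_k$ and a sign $\sigma$, define the \emph{$k$-block} with value $v$ and sign $\sigma$ by
\[
B_k(v,\sigma)=\sa^3\,\sfb\,[v_1]\cdots[v_k]\,[\sigma]\,\sa\,\sfb^3.
\]
It is a loop at $o$ containing each of $\sa,\sfb$ exactly $k+5$ times.

A path splits uniquely into first return loops between its visits to $o$. In a block, $\sa^3$ occurs only at the start and $\sfb^3$ only at the end. Hence two different occurrences of blocks in a path never overlap. Changing the sign of one block in a path therefore neither creates nor destroys any other block.

We call an occurrence of $B_k(v,\sigma)$ \emph{linked} if it is immediately preceded by some $B_k(v-1,\sigma')$. Its \emph{relative sign} is $\sigma^*=\sigma\sigma'$ in that case, and $\sigma^*=\sigma$ otherwise. A \emph{run} is a maximal string of adjacent $k$-blocks in which all but the first are linked. Values increase along a run, so it has at most $2^k$ blocks. We will use two facts:
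\begin{itemize}
\item on each run, the map from signs to relative signs is a bijection;
\item the sign of the last block is the product of all relative signs in the run.
\end{itemize}

\subsection{The flow and the metrics}
Choose integers $k_1<k_2<\cdots$, with $k_1$ large, such that
\begin{equation}\label{e:omega}
\omega(\epsilon)\geq6i\quad\text{whenever}\quad\log(1/\epsilon)\geq2^{k_i-2}.
\end{equation}
Let $\cI=\{k_i\}$. For $k=k_i$ put $\tau_k=32^{-(i+1)k}$ and $E_k=2\pi\cdot32^{ik}$. For $j,k\in\cI$ we have
\begin{equation}\label{e:arith}
E_k\tau_k=2\pi\cdot32^{-k},\qquad E_k\tau_j\in2\pi\ZZ\ \ (j<k),\qquad E_k\tau_j\leq2\pi\cdot32^{-j}\ \ (j>k).
\end{equation}

For $k\in\cI$ we define three functions on $K$. Let $\theta_k=\sigma^*$ at points whose code has a $k$-block of relative sign $\sigma^*$ starting at time $0$, and $\theta_k=0$ elsewhere. Let $b_{k,\pm}$ be the indicator functions of the sets where $B_k(2^k-1,\pm)$ starts at time $0$.

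These functions depend only on the edges at times $\cO(k)$, and points whose codes differ at such a time are at distance at least $e^{-Ck}$. So the functions extend to elements of $C_{\rm c}^\infty(\Sigma;[-1,1])$, supported in a fixed compact set, with $C^r$ norms at most $C_re^{Crk}$. Therefore the series
\[
\tau=\sum_{k\in\cI}\tau_k\theta_k,\qquad b_\kappa=\sum_{k\in\cI}\tau_kb_{k,\kappa_k},\quad\kappa\in\{+,-\}^{\cI},
\]
converge in $C^\infty$, uniformly in $\kappa$.

Take $\psi_2\in C_{\rm c}^\infty((\frac12,1))$ with integral $1$ and put
\[
V=(1+\psi_2(t)\tau)^{-1}V_0.
\]
This smooth time change of $V_0$ is Anosov. The return time on $K$ is now $1+\tau$, and $V=\partial_t$ on $\Sigma\times(0,\frac12)$.

Take a real $\psi_1\in C_{\rm c}^\infty((0,\frac12))$ which is not identically zero. Choose $g_0$ equal to $dx^2+dy^2+dt^2$ near the supports of all the functions $\psi_1b_\kappa$. Define $g_\kappa=dx^2+dy^2+e^{2\psi_1'b_\kappa}dt^2$ there, and $g_\kappa=g_0$ elsewhere. These metrics form a compact family. With $c_\kappa=e^{-2\psi_1'b_\kappa}-1$, a direct computation gives
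\begin{equation}\label{e:Lap}
\Delta_{g_\kappa}=\Delta_{g_0}+c_\kappa V^2+\big[V,\ \tfrac12c_\kappa V+\psi_1\nabla_{x,y}b_\kappa\cdot\nabla_{x,y}\big].
\end{equation}

Now fix $k\in\cI$ and put $M=2^k$. Let $\kappa,\kappa'$ differ only at $k$, with $\kappa_k=+$, and put $c=c_\kappa-c_{\kappa'}$. Then $c\to0$ in $C^\infty$ as $k\to\infty$, uniformly in $\kappa$. At a point of $K$, the integral $\int_0^{1/2}c\,dt$ equals $\sigma\eta_k$ if $B_k(M-1,\sigma)$ starts at time $0$, and it vanishes otherwise. Since $\int\psi_1'=0$, the constant here satisfies
\begin{equation}\label{e:eta}
\eta_k=\int\big(e^{-2\tau_k\psi_1'}-1\big)\,dt\asymp\tau_k^2.
\end{equation}

\subsection{The dynamical determinant}
For $\nu=(\nu_1,\nu_2)\in\ZZ_{\geq0}^2$ put $w_\nu(e)=\mu_u(e)^{-\nu_1}\mu_s(e)^{1+\nu_2}$. Then $w_\nu\leq\varrho^{|\nu|}w_0$ for some $\varrho<1$. For the orbit coded by a closed path $e_1\dots e_m$, geometric series give
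\begin{equation}\label{e:bands}
|\det(I-\mathcal P_\gamma)|^{-1}=\sum_\nu\prod_{j=1}^mw_\nu(e_j).
\end{equation}
Let $\mathbf A_\nu(\lambda)$ be the adjacency matrix of the graph with edge weights $e^{i\lambda}w_\nu(e)$. Let $p_\nu=\det(I-\mathbf A_\nu)$, and let $q_\nu$ be the minor of $I-\mathbf A_\nu$ obtained by deleting row and column $o$. Let $y_\nu(\lambda)$ be the product of the weights along $\sa\sfb$. These functions are entire and $2\pi$-periodic, and $q_0$ is not identically zero.

\begin{lemm}\label{l:formula}
For the flow of $V$ and the function $c$ above,
\begin{equation}\label{e:formula}
d_{izc}(\lambda)=d^{\circ}(\lambda)\prod_\nu\big(p_\nu-(\Phi_\nu+\Psi_\nu)q_\nu\big).
\end{equation}
Here $d^\circ$ is a nonzero $2\pi$-periodic meromorphic function, independent of $z$ and $c$, and
\begin{gather*}
\Phi_\nu=\sum_{j\in\cI}2^{j+1}\big(\cos(\lambda\tau_j)-1\big)y_\nu^{j+5},\\
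\Psi_\nu=(\cosh u-1)\,\co\,Y_\nu+Y_\nu\sinh u\,\Big(i\si+(i\si-\co)\sum_{l=1}^{M-1}(i\si Y_\nu)^l\Big),
\end{gather*}
with $u=\eta_kz$, $\co=\cos(\lambda\tau_k)$, $\si=\sin(\lambda\tau_k)$ and $Y_\nu=2y_\nu^{k+5}$.
\end{lemm}

\begin{proof}
Let $\Im\lambda\gg1$. Let $d^\circ$ be the factor in \eqref{e:dyn} coming from orbits which miss the flow box. These orbits have integer periods, so $d^\circ$ is $2\pi$-periodic. By \eqref{e:bands}, the other orbits contribute the product over $\nu$ of
\begin{equation}\label{e:paths}
\exp\Big(-\sum_{m\geq1}\frac1m\sum_{e_1\dots e_m\ \text{closed}}\mathcal F\prod_{j=1}^me^{i\lambda}w_\nu(e_j)\Big).
\end{equation}
The factor $\mathcal F$ is a product over the blocks in one period of the path. Each $j$-block with $j\in\cI$ contributes $e^{i\lambda\tau_j\sigma^*}$, and each block $B_k(M-1,\sigma)$ contributes in addition $e^{u\sigma}=\cosh u+\sigma\sinh u$.

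Changing the sign of a block only permutes edges. We may thus replace $\mathcal F$ by its average over the signs of the blocks in a period, or equivalently over their relative signs. After averaging, each $j$-block contributes $\cos(\lambda\tau_j)$, with one exception. A run of $l$ $k$-blocks which ends with the value $M-1$ contributes
\[
\co^l\cosh u+(i\si)^l\sinh u=\co^l+\sum_{r=1}^l\co^{l-r}\pi_r,
\]
where
\[
\pi_1=(\cosh u-1)\co+i\si\sinh u,\qquad\pi_r=(i\si-\co)(i\si)^{r-1}\sinh u\quad(r\geq2).
\]

We now expand as in the cluster method of Goulden--Jackson \cite{GoJa}. Write each remaining factor $\cos(\lambda\tau_j)$ as $1+(\cos(\lambda\tau_j)-1)$. The average of $\mathcal F$ becomes a sum over all ways of marking disjoint subwords of the periodic path. A marked subword is one of the following:
\begin{itemize}
\item a single $j$-block, $j\in\cI$, with factor $\cos(\lambda\tau_j)-1$;
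\item a string of $r$ adjacent $k$-blocks with values $M-r,\dots,M-1$, with factor $\pi_r$.
\end{itemize}
Marked closed paths are exactly the closed paths in a larger graph, which has one additional loop at $o$ for each such word. The loop has the length of the word, and its weight is the weight of the word times the factor above.

The loops of the first kind have total weight $\Phi_\nu$. Those of the second kind have total weight $\sum_{r=1}^M\pi_rY_\nu^r=\Psi_\nu$. Hence \eqref{e:paths} equals $\det(I-\mathbf A)$, where $\mathbf A$ is $\mathbf A_\nu$ with $\Phi_\nu+\Psi_\nu$ added to the entry $(o,o)$. This is the $\nu$-th factor in \eqref{e:formula}.

The series $\Phi_\nu$ converge for all $\lambda$, because $\tau_j$ decays faster than exponentially. The factors are $1+\cO(\varrho^{|\nu|})$ locally uniformly, so the product is entire. Since $d_0$ is entire, $d^\circ$ is meromorphic.
\end{proof}

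At $z=0$ we have $\Psi_\nu=0$, so the links between blocks do not affect the resonances. They appear only in the derivative with respect to $z$.

\subsection{Proof of Theorem \ref{th:2}}
Define $A>0$ by requiring $|y_0(\zeta)|=256$ on $\Im\zeta=-A$. Put
\[
F_\nu=p_\nu-\Phi_\nu q_\nu,\qquad F=\prod_\nu F_\nu,
\]
so that $d_0=d^\circ F$. Below, $k\to\infty$ in $\cI$.

\emph{Resonance free regions.} Let $\zeta$ range over a bounded subset of $\{\Im\zeta\geq-A\}$. By \eqref{e:arith}, the terms with $j<k$ in $\Phi_\nu(E_k+\zeta)$ and $\Phi_\nu(\zeta)$ are equal. In both series, a term with $j\geq k$ is bounded by
\[
C\,2^j\,32^{-2j}\,256^j\varrho^{|\nu|}=C\,2^{-j}\varrho^{|\nu|}.
\]
Consequently, uniformly in $\zeta$,
\begin{equation}\label{e:lim}
F_\nu(E_k+\zeta)=F_\nu(\zeta)+\cO(2^{-k}\varrho^{|\nu|}),\qquad F(E_k+\zeta)\to F(\zeta).
\end{equation}

The zeros and poles of $d^\circ$, $F$ and $q_0$ form a discrete set. We can thus choose $x_0\in\RR$ and a small $c_0>0$ such that none of them lies in the closure of
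\[
U_1=\{|\Re\zeta-x_0|<2c_0,\ -A<\Im\zeta<C_0+4\}.
\]
By \eqref{e:lim}, there are no resonances in $E_k+U_1$ for large $k$. Let
\[
U=\{|\Re\zeta-x_0|<c_0,\ -A+c_0<\Im\zeta<C_0+3\}.
\]
Every point of $E_k+U$ is then at distance at least $c_0$ from the resonances. For small $c_0$, the rectangle $U$ contains the point $\zeta_*$ with $\Re\zeta_*=x_0$ and $|y_0(\zeta_*)|=64$.

We apply \S\ref{s:var} with these $U$ and $\zeta_*$ and with $R=E=E_k$. We write $T_k$ for the functional $T$. Since $i\leq k_i$, we have
\begin{equation}\label{e:small}
R^C=e^{\cO(k^2)}=2^{o(M)}\quad\text{for each fixed }C.
\end{equation}

\emph{The first variation is large.} On $E_k+U$, for $|z|<1$, we have $|\Psi_\nu|\leq\varrho^{|\nu|}e^{CkM}$. Since $kM\leq R$, formula \eqref{e:formula} gives $|d_{izc}|\leq e^{CR^3}$. So Lemma~\ref{l:T}(2) applies for large $k$, and at $\lambda=\lambda_*=E_k+\zeta_*$ it gives
\[
T_k(c)=-\eta_k\sum_\nu\frac{q_\nu}{F_\nu}\,\partial_u\Psi_\nu\big|_{u=0}+\cO(R^C).
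\]
By \eqref{e:lim} and the choice of $x_0$, the quotients $q_\nu/F_\nu$ are uniformly bounded, and $q_0/F_0$ is bounded away from zero.

By \eqref{e:arith}, $\co\to1$ and $\si\sim2\pi\cdot32^{-k}$. Since $|Y_0|=2\cdot64^{k+5}$, the number $\Xi=i\si Y_0$ satisfies $|\Xi|\geq2^k$ for large $k$. Therefore
\[
\partial_u\Psi_0\big|_{u=0}=-(1+o(1))\,Y_0\,\Xi^{M-1}.
\]
For $\nu\neq0$ we have $|Y_\nu|\leq\varrho^{k|\nu|}|Y_0|$, and hence
\[
\big|\partial_u\Psi_\nu|_{u=0}\big|\leq C\varrho^{k|\nu|}|Y_0|\,|\Xi|^{M-1}.
\]
The term $\nu=0$ thus dominates the sum. By \eqref{e:eta}, $\eta_k\geq R^{-C}$, so \eqref{e:small} gives $|T_k(c)|\geq2^{7M/8}$ for large $k$. Now \eqref{e:Lap} and Lemma~\ref{l:T}(1) give
\begin{equation}\label{e:big}
|T_k(\Delta_{g_\kappa})-T_k(\Delta_{g_{\kappa'}})|=|\lambda_*^2T_k(c)+\cO(R^C)|\geq2\cdot2^{3M/4}.
\end{equation}
This holds for all large $k$, uniformly over all pairs $\kappa,\kappa'$ which differ only at $k$.

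\emph{Choice of the metric.} Give $\{+,-\}^\cI$ the uniform product measure. By \eqref{e:big}, the closed set
\[
\{\kappa:\ |T_k(\Delta_{g_\kappa})|\geq2^{3M/4}\}
\]
has measure at least $\frac12$ for each large $k$. Some $\kappa$ therefore belongs to infinitely many of these sets. We take $g=g_\kappa$.

For such a $k=k_i$, put $\epsilon_1=2^{-M/2}$. If $k$ is large, \eqref{e:small} gives $\epsilon_1\leq R^{-3}$ and $R^C/\epsilon_1<2^{3M/4}$, so the conclusion of Proposition~\ref{p:conv} fails. Hence, for some $0<\epsilon\leq2^{-M/2}$, the operator $P_\epsilon$ has an eigenvalue $\mu\in E_k+U$.

This eigenvalue satisfies $\Im\mu\geq-A$ and is at distance at least $c_0$ from all resonances. Finally, $\log(1/\epsilon)\geq2^{k-2}$, so for large $k$ we obtain from \eqref{e:omega}
\[
|\Re\mu|\leq2^{5ik+4}\leq(2^{k-2})^{6i}\leq|\log\epsilon|^{\omega(\epsilon)}.
\]
Letting $k\to\infty$ along the chosen subsequence completes the proof.\qed

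\end{document}
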